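\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rema}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Extensions and first cohomology by formal calculus]
{Extensions and first cohomology for meromorphic open-string vertex
algebras by formal calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W_1,W_2$ be left modules for a meromorphic open-string vertex algebra $V$.
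A theorem of Qi identifies the extensions of $W_1$ by $W_2$ that satisfy certain
convergence conditions with the first cohomology of a bimodule
$\HH_N(W_1,W_2)$. We give a short proof without analytic continuation: the
derivation identity is the corner entry of weak associativity for a triangular
matrix of vertex operators. We also supply a step that the original proof omits.
This step requires that $N$ not exceed the lowest weight of $V$. For larger $N$
we show that the bijection can fail, and we prove the statement that replaces it.
\end{abstract}

\maketitle

\section{Introduction}

Cohomology turns questions about extensions of modules into linear equations.
An associative algebra acts on an extension of $M_1$ by $M_2$ through triangular
matrices. The corner entry is a derivation with values in
$\operatorname{Hom}_\C(M_1,M_2)$, and a change of splitting alters it by an inner
derivation. Hence the first Hochschild cohomology classifies the extensions
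\cite{CE}.

Huang introduced a cohomology theory for grading-restricted vertex algebras in
\cite{H-Coh}. Qi \cite{Q-Coh} extended its Hochschild version to meromorphic
open-string vertex algebras (MOSVAs), the noncommutative vertex algebras of
\cite{H-MOSVA}. For left modules $W_1,W_2$ and $N\in\Z$, Huang and Qi \cite{HQ}
constructed a bimodule $\HH_N(W_1,W_2)$ that plays the role of
$\operatorname{Hom}_\C(M_1,M_2)$, and attached a $1$-cocycle to a module with a
submodule, subject to convergence conditions. The main theorem of \cite{Q-Ext}
(Theorem 3.18 there) asserts a bijection
\begin{equation}\label{intro}
\widehat H^1(V,\HH_N(W_1,W_2))\longrightarrow \Ext^1_N(W_1,W_2),
\end{equation}
where the target consists of the classes of extensions satisfying those
conditions. Most of its proof goes into building a module from a cocycle. This is
done by finding the regions of convergence of three iterated series in three
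complex variables, with the help of a lemma on multicircular domains. For
conformal vertex algebras, Cardoso, van Ekeren, Guzman and Heluani \cite{CEGH}
describe extensions by chiral homology instead. They use the Borcherds identity,
which a MOSVA need not satisfy.

We show that the classical argument can be carried out directly. The corner entry
of weak associativity and the derivation identity involve two expansions of one
fraction. These expansions coincide once a single pole is cleared, so the two
identities are equivalent. This calculation, Proposition \ref{corner}, gives both
directions of the correspondence and replaces all the analysis of
\cite[Section 3.3]{Q-Ext}. Together with a multiplication of $2\times2$ matrices,
it yields everything that the original argument establishes.

One further step is needed for injectivity. The corner entry of an equivalence of
extensions is a linear map $h:W_1\to W_2$, and it defines an inner derivation only
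if it belongs to $\HH_N(W_1,W_2)$. This membership is used without proof in
\cite[Proposition 3.7]{Q-Ext}. We prove it by a telescoping sum when $N\le n_0$,
where $n_0$ is the lowest weight of $V$. Thus \eqref{intro} is a bijection for all
$V$, $W_1$, $W_2$ and all $N\le n_0$. Although \cite{Q-Ext} states no restriction
on $N$, this one is necessary: for every $n_0\le0$ and $N>n_0$ there is a
four-dimensional counterexample. Theorem \ref{main} describes
$\Ext^1_N(W_1,W_2)$ in that range as well.

The triangular modules used below are those of \cite{Q-Ext}. Comparing two
expansions after clearing a pole is a standard device of formal calculus; see
\cite{LL} and, for noncommutative vertex algebras, Li's papers
\cite{Li-G1,Li-Nonlocal}. Liberati \cite{Lib} used formal variables in a similar
spirit to simplify the low-degree part of Huang's theory. We quote only the two
results of \cite{HQ} that also serve as background in \cite{Q-Ext}: the bimodule
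structure on $\HH_N(W_1,W_2)$, and the description of the first cohomology of any
bimodule by derivations. No result proved in \cite{Q-Ext} is used.

Section 2 recalls the definitions in terms of formal variables. Section 3 proves
the theorem and ends with the counterexample.

\section{Preliminaries}

\subsection{Meromorphic open-string vertex algebras and left modules}
We use the definitions of \cite{Q-Ext}. Vectors are taken homogeneous whenever
their weights appear. Unless stated otherwise, a power of a binomial is expanded
in nonnegative powers of its second summand.

\begin{defn}
A \emph{MOSVA} is a lower-bounded $\Z$-graded space $V$ with a linear map
$Y:V\otimes V\to V((x))$ and a vacuum $\one$ of weight $0$, such that
\[
Y(u,x)\one\in u+xDu+x^2V[[x]],\qquad [D,Y(u,x)]=\tfrac{d}{dx}Y(u,x)
\]
for an operator $D$ on $V$, and such that (M1)--(M3) below hold for $W=V$.
A \emph{left $V$-module} is a $\C$-graded space $W$, with the real parts of its
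weights bounded below, together with a linear map $Y_W:V\otimes W\to W((x))$
satisfying the following axioms.
\begin{enumerate}
\item[(M1)] The coefficient of $x^j$ in $Y_W(v,x)$ has weight $\wt v+j$.
\item[(M2)] $Y_W(\one,x)=1_W$ and $Y_W(Dv,x)=\frac{d}{dx}Y_W(v,x)$.
\item[(M3)] For $u\in V$ and $w\in W$ there is $q\in\N$ such that, for all $v\in V$,
\[
(x+\zeta)^q\,Y_W(u,x+\zeta)Y_W(v,\zeta)w=(x+\zeta)^q\,Y_W(Y(u,x)v,\zeta)w .
\]
\end{enumerate}
Homomorphisms of modules preserve weights.
\end{defn}

The exponent in (M3) may always be increased. Throughout, $V\ne0$ is a MOSVA with
lowest weight $n_0\le0$, and $(W_1,Y_1)$, $(W_2,Y_2)$ are left $V$-modules. We do
not assume finite-dimensional weight spaces, or a translation operator on the
modules.

\subsection{Rational series}
Call $S\in W((x_1))\cdots((x_n))$ \emph{rational} if
\[
g=PS\in W[[x_1,\dots,x_n]]\quad\text{for some}\quad
P=\prod_i x_i^{\alpha_i}\prod_{i<j}(x_i-x_j)^{\beta_{ij}},\qquad
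\alpha_i,\beta_{ij}\in\N .
\]
We then call $\alpha_i$ and $\beta_{ij}$ \emph{pole bounds} for $S$ at $x_i=0$ and
$x_i=x_j$, and write $E(S)$ for the fraction $g/P$. For a sum of rational series
we may take the maxima of the pole bounds, and $E$ is linear.

Let $\ord S$ be the lowest power of $t$ in the Laurent series
\[
E(S)(z+ty_1,\dots,z+ty_n)\in\big(W((z))\otimes\C(y_1,\dots,y_n)\big)((t)),
\]
with $\ord0=\infty$. Then $\ord(S+S')\ge\min\{\ord S,\ord S'\}$, and applying a
linear map to the coefficients of $S$ cannot lower its order. For any index $c$,
replacing $z$ by $z-ty_c$ preserves the lowest power of $t$. Hence $\ord S$ is also
the least total degree that occurs when $E(S)$ is expanded in the differences
$x_i-x_c$.

\subsection{The first cohomology}
A $V$-bimodule $M$ has a left vertex operator $Y^L$, a right vertex operator
$Y^{s(R)}$ written in skew-symmetric form, and a translation operator $D_M$.
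A \emph{derivation} is a weight-preserving linear map $F:V\to M$ such that
\begin{equation}\label{der}
F(Y(u,x)v)=Y^L(u,x)F(v)+e^{xD_M}Y^{s(R)}(v,-x)F(u).
\end{equation}
It is \emph{inner} if $F(v)=\big(Y^L(v,x)h-Y^{s(R)}(v,x)h\big)\big|_{x=0}$ for some
$h\in M$ of weight $0$ with $D_Mh=0$. By \cite[Section 2]{HQ}, the first cohomology
$\widehat H^1(V,M)$ is canonically the space of derivations modulo inner
derivations. As in \cite{Q-Ext}, we identify the two.

\subsection{The bimodule $\HH_N(W_1,W_2)$}
A \emph{field of weight $d\in\Z$} is a linear map $\phi(\zeta):W_1\to W_2((\zeta))$
in which the coefficient of $\zeta^j$ has weight $d+j$.

\begin{defn}\label{HN}
The space $\HH_N=\HH_N(W_1,W_2)$ is spanned by the fields $\phi$ such that, for
all $0\le k\le n$, $v_1,\dots,v_n\in V$ and $w\in W_1$, the series
\begin{equation}\label{corr}
S=Y_2(v_1,x_1)\cdots Y_2(v_k,x_k)\,\phi(\zeta)\,
Y_1(v_{k+1},x_{k+1})\cdots Y_1(v_n,x_n)w
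\end{equation}
has the following two properties.
\begin{enumerate}
\item[(H1)] \emph{Composability.} $S$ is rational, with pole bounds $r(v_i,w)$ at
$x_i=0$, $m(\phi,w)$ at $\zeta=0$, $p(v_i,v_j)$ at $x_i=x_j$ and $s(v_i,\phi)$ at
$x_i=\zeta$, each depending only on the indicated pair.
\item[(H2)] \emph{The $N$-weight-degree condition.}
$\ord S\ge N-\wt\phi-\sum_i\wt v_i$.
\end{enumerate}
\end{defn}

This restates the analytic definition in \cite{HQ,Q-Ext}; compare
\cite[Remark 4.3]{Q-Ext}. Indeed, by homogeneity each weight component of the
numerator $g$ is a polynomial. So $PS=g$ holds exactly when every matrix
coefficient of $S$ converges absolutely to that of $g/P$, in the region where the
variables decrease in modulus from left to right. Note that
$\HH_N\subseteq\HH_{N'}$ for $N'\le N$.

\begin{conv}\label{uniform}
In the original definition $r$ and $p$, unlike $m$ and $s$, do not depend on
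$\phi$. For a single field, the requirement is just that suitable functions exist,
and this is the test for membership in $\HH_N$. For a family of fields, the
requirement is that the same $r$ and $p$ serve the whole family, as is used in
\cite[Proposition 3.13]{Q-Ext}. Accordingly, a linear map $F:V\to\HH_N$ always
means one for which all the fields $F(v)$ satisfy (H1) with common $r$ and $p$.
\end{conv}

Let $\iota_{\zeta x}$ denote expansion in $W_2((\zeta))((x))$, that is, with
$\zeta+x$ expanded in nonnegative powers of $x$. By \cite[Section 3]{HQ}, $\HH_N$
is a $V$-bimodule with translation operator $\partial/\partial\zeta$ and
\begin{align*}
(Y^L(v,x)\phi)(\zeta)w&=\iota_{\zeta x}\,
E\big(Y_2(v,x_1)\phi(x_2)w\big)(\zeta+x,\zeta),\\
(Y^{s(R)}(v,x)\phi)(\zeta)w&=\iota_{\zeta x}\,
E\big(\phi(x_1)Y_1(v,x_2)w\big)(\zeta,\zeta+x).
\end{align*}

Write $F(v,\zeta)$ for the field $F(v)$. The operator
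$e^{x\partial/\partial\zeta}$ turns the pair of arguments $(\zeta,\zeta-x)$ into
$(\zeta+x,\zeta)$. So for $M=\HH_N$ the identity \eqref{der}, evaluated on
$w\in W_1$, reads
\begin{equation}\label{derH}
F(Y(u,x)v,\zeta)w=\iota_{\zeta x}\,E(A)(\zeta+x,\zeta),
\end{equation}
where
\begin{equation}\label{A}
A(x_1,x_2)=Y_2(u,x_1)F(v,x_2)w+F(u,x_1)Y_1(v,x_2)w .
\end{equation}

A field of weight $0$ killed by $\partial/\partial\zeta$ is a weight-preserving
linear map $h:W_1\to W_2$. For any such map put
\[
(\delta h)(v,\zeta)=Y_2(v,\zeta)h-hY_1(v,\zeta).
\]
The inner derivations $V\to\HH_N$ are the maps $\delta h$ with $h\in\HH_N$. They
obey Convention \ref{uniform}, since they inherit $r$ and $p$ from $h$.

\section{Extensions and the first cohomology}

\subsection{Extensions of left modules}
An extension of $W_1$ by $W_2$ is an exact sequence $0\to W_2\to U\to W_1\to0$ of
left $V$-modules. An equivalence of extensions is a homomorphism of the middle
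terms that induces the identity on $W_2$ and on $W_1$. A weight-preserving linear
section $\psi:W_1\to U$ determines a projection $\pi_2:U\to W_2$ with kernel
$\psi(W_1)$.

\begin{defn}[{\cite[Definition 3.3]{Q-Ext}}]
$\Ext^1_N(W_1,W_2)$ is the set of equivalence classes of extensions having a
section $\psi$ for which $F(v,\zeta)=\pi_2Y_U(v,\zeta)\psi$ defines a map
$F:V\to\HH_N$.
\end{defn}

For a weight-preserving linear map $F:V\to\HH_N$, let $U_F$ be the graded vector
space $W_2\oplus W_1$ with the operators
\[
Y_F(v,x)=\begin{pmatrix}Y_2(v,x)&F(v,x)\\0&Y_1(v,x)\end{pmatrix}.
\]
A section $\psi$ as in the definition identifies $U$ with $U_F$, because the
inclusion of $W_2$ and the projection to $W_1$ are homomorphisms. Thus
$\Ext^1_N(W_1,W_2)$ is the set of classes of those $U_F$ that are modules.

\subsection{Derivations and triangular vertex operators}

\begin{prop}\label{corner}
$U_F$ is a left $V$-module if and only if $F$ is a derivation.
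\end{prop}

\begin{proof}
Axiom (M1) holds because $F$ preserves weights. The diagonal entries of (M3) hold
because $W_1$ and $W_2$ are modules. The corner entry asks, for given $u\in V$ and
$w\in W_1$, for an exponent $q$ such that
\begin{equation}\label{wa}
(x+\zeta)^qA(x+\zeta,\zeta)=(x+\zeta)^qF(Y(u,x)v,\zeta)w
\end{equation}
for all $v$, with $A$ as in \eqref{A}.

Take any $q\ge\max\{r(u,w),m(F(u),w)\}$. This bound does not involve $v$. By (H1),
there are $\alpha,\beta\in\N$ with
\[
x_1^q\,x_2^\alpha\,(x_1-x_2)^\beta A(x_1,x_2)=g(x_1,x_2)\in W_2[[x_1,x_2]] .
\]
Put $x_1=x+\zeta$ and $x_2=\zeta$. Since $g$ is a power series, it does not matter
which way $x+\zeta$ is expanded in it, and we get
\[
(x+\zeta)^qA(x+\zeta,\zeta)=\zeta^{-\alpha}x^{-\beta}g(x+\zeta,\zeta)
=(x+\zeta)^q\,\iota_{\zeta x}\,E(A)(\zeta+x,\zeta).
\]
So \eqref{wa} is \eqref{derH} multiplied by $(x+\zeta)^q$. Both sides of
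\eqref{derH} lie in $W_2((\zeta))((x))$, on which $x+\zeta$ acts invertibly.
Therefore (M3) holds for $U_F$ if and only if $F$ is a derivation.

It remains to see that a derivation also gives (M2). With $u=v=\one$, identity
\eqref{derH} becomes $F(\one,\zeta)=F(\one,\zeta)+F(\one,\zeta+x)$, so
$F(\one)=0$. With $v=\one$ it then becomes $F(Y(u,x)\one,\zeta)=F(u,\zeta+x)$.
The coefficient of $x$ gives
$F(Du,\zeta)=\frac{\partial}{\partial\zeta}F(u,\zeta)$.
\end{proof}

\begin{prop}\label{equiv}
For derivations $F,F':V\to\HH_N$, the extensions $U_F$ and $U_{F'}$ are equivalent
if and only if $F-F'=\delta h$ for a weight-preserving linear map $h:W_1\to W_2$.
\end{prop}

\begin{proof}
The weight-preserving linear maps that induce the identity on $W_2$ and $W_1$ are
the matrices $T=\left(\begin{smallmatrix}1&h\\0&1\end{smallmatrix}\right)$.
The equation $TY_F=Y_{F'}T$ says that $F+hY_1=Y_2h+F'$.
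\end{proof}

\subsection{Inner derivations}
We now show that the map $h$ of Proposition \ref{equiv} lies in $\HH_N$ when
$N\le n_0$. We need the rationality and associativity of products of vertex
operators. These are due to Qi \cite{Q-Mod} for modules with a translation
operator; see also \cite{Li-G1}. The following formal proof does not need that
operator.

\begin{lemma}\label{product}
For any left $V$-module $W$, the series $S=Y_W(v_1,x_1)\cdots Y_W(v_n,x_n)w$ is
rational. Its pole bounds at $x_i=0$ and $x_i=x_j$ can be chosen to depend only on
$(v_i,w)$ and $(v_i,v_j)$ respectively, and $\ord S\ge n_0-\sum_i\wt v_i$.
\end{lemma}

\begin{proof}
Let $q_W(u,w)$ be an exponent in (M3), so large that
$x^{q_W(u,w)}Y_W(u,x)w\in W[[x]]$. Put
\[
r_i=q_W(v_i,w),\qquad p_{ij}=q_V(v_i,v_j),\qquad
P=\prod_ix_i^{r_i}\prod_{i<j}(x_i-x_j)^{p_{ij}} .
\]
We prove that $PS$ is a power series by induction on $n$, for all modules at once.
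The lemma is trivial for $n=0$.

For $n\ge1$ substitute $x_n=z$ and $x_i=y_i+z$ for $i<n$. This substitution is
invertible, and both it and its inverse preserve power series. Let
$B=Y(v_1,y_1)\cdots Y(v_{n-1},y_{n-1})v_n$. The exponent in (M3) is independent of
the middle vector, so we may apply (M3) $n-1$ times, from right to left, using
only the factors $(y_i+z)^{r_i}$ with $i<n$. These factors divide $P$, whence
\begin{equation}\label{iterate}
P\,Y_W(v_1,y_1+z)\cdots Y_W(v_{n-1},y_{n-1}+z)Y_W(v_n,z)w=P\,Y_W(B,z)w .
\end{equation}
The left side has no negative powers of $z$, because $z^{r_n}$ divides $P$. The
right side has no negative powers of any $y_i$. Indeed, $P$ is divisible by
$\prod_{i<n}y_i^{p_{in}}\prod_{i<j<n}(y_i-y_j)^{p_{ij}}$, which turns $B$ into a
power series by the induction hypothesis for the module $V$. Hence $PS$ is a power
series.

Dividing \eqref{iterate} by $P$ in $W((z))((y_1))\cdots((y_{n-1}))$ shows that
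$Y_W(B,z)w$ is the expansion of $E(S)$ in the differences $y_i=x_i-x_n$. In $B$,
the coefficient of a monomial of total degree $d$ has weight $d+\sum_i\wt v_i$.
It therefore vanishes unless $d\ge n_0-\sum_i\wt v_i$.
\end{proof}

\begin{prop}\label{inner}
Let $N\le n_0$, and let $h:W_1\to W_2$ be a weight-preserving linear map such that
$F=\delta h$ is a map $V\to\HH_N$. Then $h\in\HH_N$.
\end{prop}

\begin{proof}
Let $S_k$ be the series \eqref{corr} for $\phi=h$. It does not involve $\zeta$.
Moving $h$ to the left, one vertex operator at a time, gives
\begin{align*}
S_k={}&h\,Y_1(v_1,x_1)\cdots Y_1(v_n,x_n)w\\
&+\sum_{j=1}^kY_2(v_1,x_1)\cdots Y_2(v_{j-1},x_{j-1})\,F(v_j,x_j)\,
Y_1(v_{j+1},x_{j+1})\cdots Y_1(v_n,x_n)w .
\end{align*}
Every term on the right is rational, of order at least $N-\sum_i\wt v_i$. For the
first term this is Lemma \ref{product}, since $N\le n_0$. For the others it is
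Definition \ref{HN} applied to $F(v_j)$, which has weight $\wt v_j$. So $h$
satisfies (H2).

Let $r,p$ be the common bounds of the fields $F(v)$. As pole bounds for $S_k$ we
may take
\begin{align*}
&\max\{q_{W_1}(v_i,w),\ r(v_i,w),\ m(F(v_i),w)\}&&\text{at }x_i=0,\\
&\max\{q_V(v_i,v_j),\ p(v_i,v_j),\ s(v_i,F(v_j)),\ s(v_j,F(v_i))\}
&&\text{at }x_i=x_j,
\end{align*}
and $0$ at the poles involving $\zeta$. These depend only on $(v_i,w)$ and on
$(v_i,v_j)$ respectively, so $h$ satisfies (H1).
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{main}
Let $V$ be a MOSVA with lowest weight $n_0$, and let $W_1,W_2$ be left
$V$-modules. For every $N\in\Z$, the rule $[F]\mapsto[U_F]$ defines a surjection
\[
\widehat H^1(V,\HH_N(W_1,W_2))\longrightarrow\Ext^1_N(W_1,W_2).
\]
\begin{enumerate}
\item If $N\le n_0$, it is a bijection.
\item If $N>n_0$, it identifies $\Ext^1_N(W_1,W_2)$ with the image of the natural
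map $\widehat H^1(V,\HH_N)\to\widehat H^1(V,\HH_{n_0})$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{corner}, the elements of $\Ext^1_N(W_1,W_2)$ are exactly the
classes $[U_F]$ with $F:V\to\HH_N$ a derivation. By Proposition \ref{equiv},
$[U_F]=[U_{F'}]$ if and only if $F-F'=\delta h$ for some weight-preserving linear
map $h$. In particular the rule is well defined and surjective.

Put $N'=\min\{N,n_0\}$, so that $\HH_N\subseteq\HH_{N'}$. By Proposition
\ref{inner}, any such $h$ lies in $\HH_{N'}$. Hence $[U_F]=[U_{F'}]$ if and only if
$F$ and $F'$ have the same class in $\widehat H^1(V,\HH_{N'})$. This proves (1)
and (2).
\end{proof}

\subsection{Some comments on the range of $N$}
Part (1) applies to every extension that satisfies the convergence conditions for
some $N$, since these conditions persist when $N$ is lowered. The next example
shows that its hypothesis cannot be relaxed.

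\begin{exam}
Given integers $n_0\le0$ and $N>n_0$, let
\[
V=\C[a,b]/(a^2,b^2),\qquad \wt a=N-n_0,\qquad \wt b=n_0,\qquad Y(u,x)v=uv .
\]
This is a vertex algebra with $D=0$ and lowest weight $n_0$. By (M2) the vertex
operators on any left module are constant in $x$, so left modules are graded
modules for the associative algebra $V$. Take $W_1=W_2=V$. This module is free,
so $\Ext^1_N(V,V)$ has exactly one element.

Let $\partial$ be the derivation of the algebra $V$ with $\partial a=a$ and
$\partial b=0$. Let $F(v)$ be multiplication by $\partial v$. For $\phi=F(v)$ the
series \eqref{corr} is the constant $v_1\cdots v_n(\partial v)w$, so (H1) holds
with all bounds zero. If this constant is nonzero, then $v_1\cdots v_n\partial v$
is a nonzero element of $\C a+\C ab$. Its weight $\wt v+\sum_i\wt v_i$ is then at
least $N$, which gives (H2). By the Leibniz rule, $F:V\to\HH_N$ is a derivation.

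Suppose that $F=\delta h$ with $h\in\HH_N$ of weight $0$. By (H2), the constant
series $Y(b,x_1)hw=b\,h(w)$ has order at least $N-n_0>0$, so it vanishes for every
$w$. Then
\[
ab=b\,F(a)\one=ab\,h(\one)-b\,h(a)=0,
\]
a contradiction. Thus $\widehat H^1(V,\HH_N(V,V))\ne0$, and there is no bijection
between this space and $\Ext^1_N(V,V)$.
\end{exam}

\begin{rema}
One can retain \eqref{intro} as a bijection for every $N$ by refining the
equivalence relation. Regard the section $\psi$ as part of the data of an
extension, and allow only those equivalences whose corner entry $h$ lies in
$\HH_N$. Propositions \ref{corner} and \ref{equiv} alone identify the resulting
classes with $\widehat H^1(V,\HH_N)$. This is what the argument of \cite{Q-Ext}
proves for arbitrary $N$. Proposition \ref{inner} shows that the refinement
changes nothing when $N\le n_0$.
\end{rema}

\end{document}
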